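\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\At}{\mathsf{At}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Zad}{\mathsf{Z}}
\newcommand{\Luk}{\mathsf{L}}
\newcommand{\qr}{\mathsf{qr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assn}[thm]{Assumption}

\title{An Exact van Benthem--Rosen Theorem for Fuzzy Modal Logic}
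\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every bisimulation-invariant formula of Zadeh fuzzy
  first-order logic, with or without constant shifts, is
  \emph{equivalent} to a fuzzy modal formula, both over all models and
  over finite models. This removes the approximation from the fuzzy
  van Benthem theorem of Wild, Schr\"oder, Pattinson and K\"onig and
  answers two of their questions. Quantifier rank~$n$ translates into
  modal rank~$2^n$, which is optimal. After adding arbitrary
  continuous connectives, such as those of \L{}ukasiewicz logic, the
  theorem holds up to uniform approximation, with the same rank.
  Exact equivalence, however, fails for every proper extension by
  \L{}ukasiewicz-definable connectives.
\end{abstract}

\section{Introduction}

In fuzzy logic~\cite{Zadeh65,Hajek98}, a statement holds to a degree
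in the unit interval. Fuzzy modal and description
logics~\cite{Straccia98} apply this idea to relational structures, in
which both the properties of states and the transitions between them
carry degrees. Such logics translate into fuzzy first-order logic, and
one would like to know which first-order formulas arise in this
way. In the two-valued case, \emph{van Benthem's
theorem}~\cite{Benthem76} identifies them, up to equivalence, as the
bisimulation-invariant ones, and Rosen~\cite{Rosen97} proved the same
over finite models.

Wild, Schr\"oder, Pattinson and K\"onig~\cite{WildEA18} obtained a
fuzzy counterpart. Their connectives are minimum, the negation $1-u$,
rational truth constants, and truncated subtraction of constants; the
resulting modal logic is now also known as \emph{non-expansive fuzzy
modal logic}~\cite{GebhartEA26}. They show that a first-order formula
of quantifier rank~$n$ that is non-expansive for behavioural distance
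is a uniform limit of modal formulas of rank at most $3^n+1$. They ask
whether the limit can be replaced with a single modal formula, whether
the theorem holds over finite models, and what happens in
\L{}ukasiewicz logic. We answer all three questions.

Our main result (Theorem~\ref{thm:main}) says that \emph{every
bisimulation-invariant first-order formula of quantifier rank~$n$ is
equivalent to a modal formula of rank at most~$2^n$, both over all
models and over finite models}. The bound is optimal for every~$n$,
even for approximation. As hypothesis we only need that bisimilar
states receive the same truth value; non-expansivity follows. Moreover,
a common denominator of the constants in the given formula also serves
for the modal formula. In particular, the theorem holds for plain
Zadeh logic, which has neither shifts nor intermediate constants.

We then vary the connectives. We show that \emph{for every extension by
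continuous connectives, the bisimulation-invariant first-order formulas
are the uniform limits of modal formulas}, again in rank~$2^n$ and
again also over finite models (Theorem~\ref{thm:approx}). This covers
\L{}ukasiewicz logic with rational constants. Here approximation cannot
be avoided: \emph{among the fragments of that logic that contain the
logic of~\cite{WildEA18}, only the smallest satisfies the exact
theorem} (Theorem~\ref{thm:dichotomy}).

Both positive results rest on a coupling lemma. Fix thresholds
$s\le t$, and suppose that every formula in a certain \emph{finite}
set of modal formulas that reaches~$t$ at a state~$a$ reaches~$s$ at a
state~$b$. We then realize the behaviours of~$a$ and~$b$ on one common
set of states, in such a way that the same implication holds for all
first-order literals. It then propagates to first-order formulas by
induction. Since the finite set does not depend on the thresholds, the
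infinitely many thresholds can be handled by one finite disjunction.

The central arguments are given in the main text; proofs of the
auxiliary lemmas are in the appendix.

\paragraph{Related Work}
The theorem of~\cite{WildEA18} has been carried over to a
probabilistic logic~\cite{WildEA19} and generalized to quantitative
coalgebraic logics~\cite{WildSchroder21}. For real-valued logics,
these results also conclude approximability in bounded rank. The exact
and the finite-model versions are again listed as open
in~\cite{WildEA19}, and we know of no later solution.
Hennessy--Milner properties of many-valued modal logics, including
\L{}ukasiewicz logic, are studied by Marti and
Metcalfe~\cite{MartiMetcalfe18}.

We use several known ideas. The locality argument, the radius $2^n-1$
and its optimality in the two-valued case are due to
Otto~\cite{Otto04}; a fuzzy version with radius~$3^n$ appears
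in~\cite{WildEA18}. The back-and-forth step in our coupling lemma
follows the pattern of directed simulations for negation-free modal
logic~\cite{KurtoninaRijke97}, of which fuzzy variants have been
studied by Nguyen~\cite{Nguyen26}. Couplings are a standard tool for
behavioural metrics~\cite{BaldanEA14}. Analysing Zadeh formulas one
threshold at a time is familiar from reductions to crisp description
logics~\cite{Straccia04}, and Gebhart, Schr\"oder and
Wild~\cite{GebhartEA26} pass from thresholds to formulas, by
proof-theoretic means, to obtain uniform interpolation. Our use of the
Stone--Weierstra\ss{} theorem
follows~\cite{BreugelWorrell05,WildEA18}.

\section{Fuzzy Modal Logic}\label{sec:logic}

We fix a finite non-empty set $\At$ of atoms. Finiteness is harmless,
as atoms that do not occur in a given formula can be set to~$0$. A
\emph{model}~$\CA$ consists of a non-empty set~$A$ of states, maps
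$p^\CA\colon A\to[0,1]$ for $p\in\At$, and a map
$R^\CA\colon A\times A\to[0,1]$. We omit superscripts where
possible. The model is \emph{$V$-valued} if all these maps take values
in~$V$, and \emph{finitely valued} if this holds for some finite~$V$.
In a disjoint union of models, $R$ is~$0$ between different summands.

A \emph{base} is a set~$\Sigma$ of continuous functions
$[0,1]^m\to[0,1]$, of arities $m\ge0$, that contains the constant~$0$,
negation $\neg u=1-u$, and minimum~$\land$. The logics $\ML(\Sigma)$
and $\FO(\Sigma)$ have the grammars
\begin{align*}
  \psi&::=p\mid f(\psi_1,\dots,\psi_m)\mid\Diamond\psi,\\
  \phi&::=p(x)\mid R(x,y)\mid x=y\mid f(\phi_1,\dots,\phi_m)\mid
          \exists x.\,\phi,
\end{align*}
where $p\in\At$ and $f\in\Sigma$. Connectives act pointwise, equality
is two-valued, $\exists$ is a supremum, and
\[
  (\Diamond\psi)(a)=\textstyle\bigvee_{a'\in A}(R(a,a')\land\psi(a')).
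\]
We write $\phi_\CA(\bar a)$ or $\phi(\bar a)$ for truth values, define
$\lor$ and $\forall$ by duality, and identify modal formulas with their
standard translations. The \emph{quantifier rank} $\qr(\phi)$ is the
nesting depth of quantifiers, and the \emph{depth} of a modal formula
is the nesting depth of~$\Diamond$. The \emph{rank} of a modal
formula, as in~\cite{WildEA18}, counts atoms as one further level.
Depth at most $2^n-1$ thus implies rank at most~$2^n$.

Put $G_N=\{0,\frac1N,\dots,1\}$, $u\ominus c=\max(u-c,0)$ and
$u\oplus v=\min(u+v,1)$. We are mainly interested in the following
bases.
\begin{itemize}
\item $\Zad_N$ consists of $\neg$, $\land$, and the constants~$c$ and
  maps $(-)\ominus c$ for $c\in G_N$. The base $\Zad_1$ gives plain
  Zadeh logic.
\item $\Zad=\bigcup_{N\ge1}\Zad_N$ is the base of~\cite{WildEA18}.
\item $\Luk$ consists of all functions defined by terms over
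  $\Zad\cup\{\oplus\}$. It gives \L{}ukasiewicz logic with rational
  constants, also called rational Pavelka logic.
\end{itemize}

\begin{assn}
  Throughout, $\CK$ is either the class of all models or the class of
  finite models, and $\CK_0$ is the class of finitely valued models
  in~$\CK$. We write $a\in\CK$ to say that $a$ is a state of a model
  in~$\CK$, and similarly for~$\CK_0$. Two formulas are
  \emph{equivalent over~$\CK$} if they have the same value at every
  $a\in\CK$.
\end{assn}

\noindent In a finitely valued model every formula takes only finitely
many values, so all suprema and infima in its evaluation are attained.
We pass to general models by continuity. Call two models
\emph{$\epsilon$-close} if they have the same states and their
interpretations of~$R$ and of each atom differ pointwise by at
most~$\epsilon$. Let $\omega_\phi(\epsilon)$ be the supremum of
$|\phi_\CA(\bar a)-\phi_\CB(\bar a)|$ over all $\epsilon$-close
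$\CA,\CB$ and all~$\bar a$. Put
$E_\epsilon=\{(u,v)\in[0,1]^2\mid |u-v|\le\epsilon\}$.

\begin{lem}\label{lem:close}
  Let $\phi,\phi'\in\FO(\Sigma)$ and $\epsilon,\delta\ge0$.
  \begin{enumerate}
  \item\label{it:cont} We have
    $\omega_\phi(\epsilon+\delta)\le
    \omega_\phi(\epsilon)+\omega_\phi(\delta)$, and
    $\omega_\phi(\delta)\to0$ as $\delta\to0$.
  \item\label{it:pres} If $E_\epsilon$ is closed under componentwise
    application of all $f\in\Sigma$, then
    $\omega_\phi(\epsilon)\le\epsilon$. For $\Sigma\subseteq\Zad$,
    this applies to every~$\epsilon$.
  \item\label{it:dense} If $|\phi-\phi'|\le\epsilon$ holds on~$\CK_0$,
    then it holds on~$\CK$.
  \end{enumerate}
\end{lem}

\noindent Over $\Zad_N$, a fixed finite set of truth values already
decides equivalence. For $N=1$, this reflects the fact that the
three-element chain generates the variety of Kleene
algebras~\cite{Kalman58}.

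\begin{lem}\label{lem:grid}
  Formulas of $\FO(\Zad_N)$ that agree on all $G_{2N}$-valued models
  in~$\CK$ are equivalent over~$\CK$.
\end{lem}

\noindent The other feature of $\Zad_N$ that we use is that its unary
connectives can be pushed down to the atomic formulas.

\begin{defn}
  A \emph{hedge system} $\Lambda=\Lambda^+\cup\Lambda^-$ consists of
  two finite sets of continuous maps $[0,1]\to[0,1]$ such that
  \begin{itemize}
  \item the maps in $\Lambda^+$ are non-decreasing, and $\Lambda^+$
    contains the constant~$1$ and is closed under~$\land$;
  \item the maps in $\Lambda^-$ are non-increasing, and $\Lambda^-$
    contains the constant~$0$ and is closed under~$\lor$.
  \end{itemize}
  A \emph{$\Lambda$-formula} is built by $\land,\lor,\exists,\forall$
  from constants in $[0,1]$ and \emph{literals} $\lambda(\alpha)$,
  where $\lambda\in\Lambda$ and $\alpha$ is an atomic first-order
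  formula.
\end{defn}

\noindent Write $[u]=\min(1,\max(0,u))$. Our main example is the hedge
system $\Lambda_N$ given by
\[
  \Lambda_N^+=\{u\mapsto[u+c]\mid c\in\tfrac1N\mathbb Z\},\qquad
  \Lambda_N^-=\{u\mapsto[c-u]\mid c\in\tfrac1N\mathbb Z\}.
\]
Both sets are finite chains containing the constants $0$ and~$1$, and
their members are definable over~$\Zad_N$.

\begin{lem}\label{lem:nnf}
  Every formula of $\FO(\Zad_N)$ is equivalent to a
  $\Lambda_N$-formula of the same quantifier rank.
\end{lem}

\section{Bisimulation and Locality}\label{sec:locality}

\begin{defn}
  Let $\CA,\CB$ be models and $Z\subseteq A\times B$. A pair $(a,b)$
  is \emph{matched in~$Z$} if
  \begin{itemize}
  \item $p(a)=p(b)$ for all $p\in\At$;
  \item whenever $R(a,a')>0$, there is $b'$ with $(a',b')\in Z$ and
    $R(b,b')\ge R(a,a')$;
  \item whenever $R(b,b')>0$, there is $a'$ with $(a',b')\in Z$ and
    $R(a,a')\ge R(b,b')$.
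  \end{itemize}
  We call $Z$ a \emph{bisimulation} if all its pairs are matched
  in~$Z$. We write $a\sim_0b$ if $a$ and~$b$ agree on all atoms, and
  $a\sim_{k+1}b$ if $(a,b)$ is matched in~$\sim_k$. A formula
  $\phi(x)$ is \emph{bisimulation-invariant over~$\CK$} if
  $\phi(a)=\phi(b)$ whenever $a,b\in\CK$ are related by a
  bisimulation.
\end{defn}

\noindent By induction, modal formulas over any base are
bisimulation-invariant.

\begin{rem}\label{rem:nonexp}
  The \emph{behavioural distance} $d^G(a,b)$ of~\cite{WildEA18} is the
  infimum of all~$\epsilon$ for which the duplicator wins the
  following game from $(a,b)$. The spoiler moves on either side along
  a transition of degree $r>\epsilon$, the duplicator must answer on
  the other side with degree at least $r-\epsilon$, and atoms must
  always agree up to~$\epsilon$; infinite plays are won by the
  duplicator. A formula is \emph{non-expansive over~$\CK$} if
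  $|\phi(a)-\phi(b)|\le d^G(a,b)$ for all $a,b\in\CK$. It is this
  property that is called bisimulation invariance in~\cite{WildEA18},
  where it is shown to hold for all of $\ML(\Zad)$. A bisimulation
  gives a winning strategy for $\epsilon=0$, so non-expansive formulas
  are bisimulation-invariant in our sense.
\end{rem}

\noindent Otto's argument~\cite{Otto04} compares truth values only for
equality, and therefore works over every base.

\begin{lem}[Locality]\label{lem:local}
  Let $\phi(x)\in\FO(\Sigma)$ be bisimulation-invariant over~$\CK$,
  with $\qr(\phi)\le n$, and put $\ell=2^n-1$. Then $\phi(a)=\phi(b)$
  for all $a,b\in\CK$ such that $a\sim_\ell b$.
\end{lem}

\section{Couplings at Finite Depth}\label{sec:coupling}

We fix a hedge system~$\Lambda$. For $\lambda\in\Lambda^+$ and
$\mu\in\Lambda^-$, we define \emph{hedged modalities}
\begin{align*}
  (\Diamond_\lambda\psi)(a)&=\textstyle\lambda(0)\lor
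    \bigvee_{a'}\bigl(\lambda(R(a,a'))\land\psi(a')\bigr),\\
  (\Box_\mu\psi)(a)&=\textstyle\mu(0)\land
    \bigwedge_{a'}\bigl(\mu(R(a,a'))\lor\psi(a')\bigr).
\end{align*}
The terms $\lambda(0)$ and $\mu(0)$ ensure that states~$a'$ with
$R(a,a')=0$ have no influence.

\begin{defn}
  The set $P_0$ consists of the finite $\land,\lor$-combinations,
  including $0$ and~$1$, of the formulas $\lambda(p)$ with
  $\lambda\in\Lambda$ and $p\in\At$. The set $P_{k+1}$ consists of the
  finite $\land,\lor$-combinations of members of~$P_0$ and of formulas
  $\Diamond_\lambda\psi$ and $\Box_\mu\psi$ with $\psi\in P_k$,
  $\lambda\in\Lambda^+$ and $\mu\in\Lambda^-$.
\end{defn}

\noindent We identify equivalent formulas. Finitely generated
distributive lattices are finite, so \emph{each $P_k$ is finite}. For
shifts, the hedged modalities add no expressive power:

\begin{lem}\label{lem:hedged}
  If $\Lambda=\Lambda_N$, then every member of $P_k$ is equivalent to
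  a formula of $\ML(\Zad_N)$ of depth at most~$k$.
\end{lem}

\noindent For the rest of this section, fix thresholds
$0<s\le t\le1$, and put
\[
  Q=\{(u,v)\in[0,1]^2\mid
  \text{$\nu(u)\ge t$ implies $\nu(v)\ge s$, for all $\nu\in\Lambda$}\}.
\]
Since $s\le t$, this relation is reflexive.

\begin{defn}
  A \emph{coupling} is a pair $(\CA',\CB')$ of models on the same
  set~$W$ of states such that
  \[
    (p^{\CA'}(w),p^{\CB'}(w))\in Q\quad\text{and}\quad
    (R^{\CA'}(w,w'),R^{\CB'}(w,w'))\in Q
  \]
  for all $p\in\At$ and $w,w'\in W$. For states $a,b$ of arbitrary
  models, we write $a\preceq_kb$ if $\psi(a)\ge t$ implies
  $\psi(b)\ge s$ for all $\psi\in P_k$.
\end{defn}

\begin{lem}\label{lem:transfer}
  Let $(\CA',\CB')$ be a coupling of finitely valued models, and let
  $\phi$ be a $\Lambda$-formula. Then $\phi_{\CA'}(\bar w)\ge t$
  implies $\phi_{\CB'}(\bar w)\ge s$.
\end{lem}
\begin{proof}
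  Induction on~$\phi$. Constants and equality literals have the same
  value in both models, and $s\le t$. The other literals are covered
  by the definition of~$Q$. The implication is preserved by $\land$,
  $\lor$ and~$\forall$, and also by~$\exists$ because suprema are
  attained.
\end{proof}

\noindent To construct couplings, we first match single
transitions. We allow the answering transition to be used at less than
its full degree, since adding a weaker duplicate of a transition does
not change behaviour.

\begin{lem}\label{lem:step}
  Let $a,b\in\CK_0$ and $a\preceq_{k+1}b$.
  \begin{enumerate}
  \item For every $a'$, either $(R(a,a'),0)\in Q$, or there are $b'$
    and $v\le R(b,b')$ such that $(R(a,a'),v)\in Q$ and
    $a'\preceq_kb'$.
  \item For every $b'$, either $(0,R(b,b'))\in Q$, or there are $a'$
    and $u\le R(a,a')$ such that $(u,R(b,b'))\in Q$ and
    $a'\preceq_kb'$.
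  \end{enumerate}
  Here $v$ and $u$ can be taken to be $R(a,a')\land R(b,b')$.
\end{lem}
\begin{proof}
  (1) Put $r=R(a,a')$ and
  \[
    \lambda=\textstyle\bigwedge\{\nu\in\Lambda^+\mid\nu(r)\ge t\},\qquad
    \chi=\bigwedge\{\psi\in P_k\mid\psi(a')\ge t\}.
  \]
  Every $v\le r$ with $\lambda(v)\ge s$ satisfies $(r,v)\in Q$.
  Indeed, let $\nu(r)\ge t$. If $\nu\in\Lambda^+$, then
  $\nu(v)\ge\lambda(v)\ge s$. If $\nu\in\Lambda^-$, then
  $\nu(v)\ge\nu(r)\ge t\ge s$.

  We have $(\Diamond_\lambda\chi)(a)\ge\lambda(r)\land\chi(a')\ge t$,
  and hence $(\Diamond_\lambda\chi)(b)\ge s$. If $\lambda(0)\ge s$,
  then $(r,0)\in Q$. Otherwise, as the supremum is attained, there is
  $b'$ with $\lambda(R(b,b'))\ge s$ and $\chi(b')\ge s$. The second
  inequality says that $a'\preceq_kb'$. By the first,
  $v=r\land R(b,b')$ satisfies $\lambda(v)\ge s$, so $(r,v)\in Q$.

  (2) Put $r=R(b,b')$ and
  \[
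    \mu=\textstyle\bigvee\{\nu\in\Lambda^-\mid\nu(r)<s\},\qquad
    \chi=\bigvee\{\psi\in P_k\mid\psi(b')<s\}.
  \]
  Every $u\le r$ with $\mu(u)<t$ satisfies $(u,r)\in Q$. Indeed, let
  $\nu(r)<s$. If $\nu\in\Lambda^-$, then $\nu(u)\le\mu(u)<t$. If
  $\nu\in\Lambda^+$, then $\nu(u)\le\nu(r)<s\le t$.

  The joins are finite and $s>0$, so
  $(\Box_\mu\chi)(b)\le\mu(r)\lor\chi(b')<s$, and hence
  $(\Box_\mu\chi)(a)<t$. If $\mu(0)<t$, then $(0,r)\in Q$. Otherwise
  there is $a'$ with $\mu(R(a,a'))<t$ and $\chi(a')<t$. The second
  inequality says that $a'\preceq_kb'$. By the first,
  $u=r\land R(a,a')$ satisfies $\mu(u)<t$, so $(u,r)\in Q$.
\end{proof}

\begin{lem}[Coupling]\label{lem:coupling}
  Let $\CA,\CB\in\CK_0$, $a\in A$, $b\in B$, and $a\preceq_kb$. Then
  there are a coupling $(\CA',\CB')$ of models in~$\CK_0$ and a
  state~$w$ such that $(\CA',w)\sim_k(\CA,a)$ and
  $(\CB',w)\sim_k(\CB,b)$.
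\end{lem}
\begin{proof}
  Choose a finite set $V\ni0$ such that $\CA$ and $\CB$ are
  $V$-valued. By induction on~$k$, we construct a $V$-valued coupling
  that is finite if $\CA$ and $\CB$ are. The state~$w$ will carry the
  atom values of~$a$ in~$\CA'$ and those of~$b$ in~$\CB'$. These
  values are related by~$Q$ because $P_0\subseteq P_k$. For $k=0$, we
  take $w$ as the only state and put $R=0$ in both models.

  Now let $a\preceq_{k+1}b$. A \emph{branch} is a coupling together
  with a distinguished state and a \emph{label} in~$Q$. We choose one
  branch for each $a'\in A$, according to the two alternatives in
  Lemma~\ref{lem:step}(1):
  \begin{itemize}
  \item the coupling $(\CA,\CA)$ with state~$a'$ and label
    $(R(a,a'),0)$; or
  \item the coupling and state obtained inductively from
    $a'\preceq_kb'$, with label $(R(a,a'),v)$.
  \end{itemize}
  Likewise, we choose one branch for each $b'\in B$ by
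  Lemma~\ref{lem:step}(2):
  \begin{itemize}
  \item the coupling $(\CB,\CB)$ with state~$b'$ and label
    $(0,R(b,b'))$; or
  \item the coupling and state obtained inductively from
    $a'\preceq_kb'$, with label $(u,R(b,b'))$.
  \end{itemize}
  Take the disjoint union of all branches and add the new state~$w$.
  If a branch has distinguished state~$w'$ and label $(u,v)$, put
  $R^{\CA'}(w,w')=u$ and $R^{\CB'}(w,w')=v$. All other new values
  of~$R$ are~$0$. As $Q$ is reflexive, the result is a coupling. It is
  $V$-valued, and finite if $\CA$ and $\CB$ are.

  The states inside a branch acquire no new outgoing transitions of
  positive degree, so they keep their $\sim_k$-classes. In~$\CA'$, the
  branch chosen for~$a'$ provides a state $w'\sim_ka'$ with
  $R^{\CA'}(w,w')=R(a,a')$. Conversely, by inspection of the four
  kinds of branches, if $R^{\CA'}(w,w')>0$ then $w'\sim_ka'$ for
  some~$a'$ with $R(a,a')\ge R^{\CA'}(w,w')$. Thus
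  $(\CA',w)\sim_{k+1}(\CA,a)$. The argument for~$\CB'$ is symmetric.
\end{proof}

\section{An Exact Fuzzy van Benthem Theorem}\label{sec:main}

We now combine couplings with locality. Given a hedge system
$\Lambda$, a number $\ell=2^n-1$, a state $a\in\CK_0$ and $t\in[0,1]$,
put
\[
  \chi_{a,t}=\textstyle\bigwedge\{\psi\in P_\ell\mid\psi(a)\ge t\}.
\]
This formula belongs to the finite set $P_\ell$, and
$\chi_{a,t}(a)\ge t$.

\begin{lem}\label{lem:key}
  Let $\phi(x)$ be a $\Lambda$-formula with $\qr(\phi)\le n$ that is
  bisimulation-invariant over~$\CK$. If $a\in\CK_0$ and
  $\phi(a)\ge t$, then $t\land\chi_{a,t}(b)\le\phi(b)$ for all
  $b\in\CK_0$.
\end{lem}
\begin{proof}
  Put $s=t\land\chi_{a,t}(b)$; we may assume $s>0$. For the thresholds
  $s$ and~$t$, we have $a\preceq_\ell b$. Take $\CA',\CB',w$ as in
  Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:local},
  $\phi_{\CA'}(w)=\phi(a)\ge t$ and $\phi_{\CB'}(w)=\phi(b)$. So
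  $\phi(b)\ge s$ by Lemma~\ref{lem:transfer}.
\end{proof}

\noindent This already gives an exact characterization for arbitrary
hedges, if hedged modalities and real constants are admitted.

\begin{cor}\label{cor:normal}
  Every $\phi$ as in Lemma~\ref{lem:key} is equivalent over~$\CK$ to
  a finite disjunction $\bigvee_{\chi\in P_\ell}(c_\chi\land\chi)$
  with constants $c_\chi\in[0,1]$.
\end{cor}
\begin{proof}
  Let $c_\chi$ be the largest $c$ such that $c\land\chi\le\phi$
  on~$\CK_0$. The disjunction is then below~$\phi$ on~$\CK_0$. For
  $a\in\CK_0$, $t=\phi(a)$ and $\chi=\chi_{a,t}$, Lemma~\ref{lem:key}
  gives $c_\chi\ge t$, so the disjunction reaches~$t$ at~$a$. Now
  apply Lemma~\ref{lem:close}(\ref{it:dense}).
\end{proof}

\noindent For our main result, it remains to control the constants.

\begin{thm}[Exact fuzzy van Benthem--Rosen theorem]\label{thm:main}
  Let $\CK$ be the class of all models or the class of finite models,
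  let $N\ge1$, and let $\phi(x)\in\FO(\Zad_N)$ with $\qr(\phi)\le n$.
  The following are equivalent.
  \begin{enumerate}
  \item $\phi$ is bisimulation-invariant over~$\CK$.
  \item $\phi$ is non-expansive over~$\CK$.
  \item $\phi$ is equivalent over~$\CK$ to a formula of $\ML(\Zad_N)$
    of depth at most $2^n-1$, and hence of rank at most~$2^n$.
  \end{enumerate}
\end{thm}

\noindent Every formula of $\FO(\Zad)$ lies in some $\FO(\Zad_N)$, so
this covers the whole logic of~\cite{WildEA18}.

\begin{proof}
  For (3)$\Rightarrow$(2)$\Rightarrow$(1), see
  Remark~\ref{rem:nonexp}. Assume~(1), and put $\Lambda=\Lambda_N$ and
  $\ell=2^n-1$. By Lemma~\ref{lem:nnf}, Lemma~\ref{lem:key} applies
  to~$\phi$. Consider the finitely many formulas
  \[
    \chi\land c\quad\text{and}\quad\chi\land\mu(\chi)\qquad
    (\chi\in P_\ell,\ c\in G_N,\ \mu\in\Lambda_N^-),
  \]
  and let $\theta$ be the disjunction of those that are below~$\phi$
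  on~$\CK_0$. By Lemma~\ref{lem:hedged}, we can regard $\theta$ as a
  formula of $\ML(\Zad_N)$ of depth at most~$\ell$. By
  Lemma~\ref{lem:grid}, it suffices to show $\theta(a)\ge\phi(a)$ for
  every state~$a$ of a $G_{2N}$-valued model $\CA\in\CK$. All formulas
  over $\Zad_N$ take values in $G_{2N}$ on~$\CA$. Put $t=\phi(a)$ and
  $\chi=\chi_{a,t}$.

  If $t\in G_N$, then by Lemma~\ref{lem:key}, $\chi\land t$ is a
  disjunct of~$\theta$, and its value at~$a$ is~$t$.

  Suppose that $t\notin G_N$, so that $t'=t+\frac1{2N}\in G_N$. We
  claim that
  \begin{equation}\label{eq:parity}
    \chi(a)=t.
  \end{equation}
  Otherwise $\chi(a)\ge t'$. Round all values in~$\CA$ down to~$G_N$,
  and let $b$ denote the state~$a$ in the resulting model. Every
  formula over $\Zad_N$ has a value in~$G_N$ at~$b$, and by
  Lemma~\ref{lem:close}(\ref{it:pres}), its values at~$a$ and~$b$
  differ by at most~$\frac1{2N}$. In particular, $\chi(b)\ge t$.
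  Lemma~\ref{lem:key} gives $\phi(b)\ge t$, and therefore
  $\phi(b)\ge t'$. Next, if $\psi\in P_\ell$ and $\psi(b)\ge t'$, then
  $\psi(a)\ge t$. So $\psi$ is a conjunct of~$\chi$, and
  $\psi(a)\ge\chi(a)\ge t'$. This shows $\chi_{b,t'}(a)\ge t'$.
  Applying Lemma~\ref{lem:key} to $b$ and~$t'$, we obtain
  $\phi(a)\ge t'$, a contradiction. This proves~\eqref{eq:parity}.

  Since $2t\in\frac1N\mathbb Z$, the map $\mu(u)=[2t-u]$ is in
  $\Lambda_N^-$. We have $u\land\mu(u)\le u\land t$ for all~$u$, so
  $\chi\land\mu(\chi)$ is a disjunct of~$\theta$ by
  Lemma~\ref{lem:key}. By~\eqref{eq:parity}, its value at~$a$ is~$t$.
\end{proof}

\noindent As in the two-valued case~\cite{Otto04}, bounded
reachability shows that the bound cannot be lowered.

\begin{prop}
  For every $n\ge0$ there is a bisimulation-invariant
  $\rho_n(x)\in\FO(\Zad_1)$ with $\qr(\rho_n)=n$ such that every modal
  formula of rank less than~$2^n$, over any base, differs
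  from~$\rho_n$ by at least~$\frac12$ at some state of a finite model.
\end{prop}
\begin{proof}
  Renaming bound variables as needed, put
  \begin{align*}
    \delta_0(x,y)&=(x=y)\lor R(x,y), &
    \delta_{i+1}(x,y)&=\exists z.\,(\delta_i(x,z)\land\delta_i(z,y)),\\
    \rho_0(x)&=p(x), &
    \rho_{i+1}(x)&=\exists y.\,(\delta_i(x,y)\land\rho_i(y)).
  \end{align*}
  The value $\delta_i(a,b)$ is the supremum, over paths of length at
  most~$2^i$ from~$a$ to~$b$, of the least transition degree on the
  path. Hence $\rho_n$ is equivalent to $\bigvee_{j<2^n}\Diamond^jp$,
  and its quantifier rank is~$n$. Take two $\{0,1\}$-valued directed
  paths of length $2^n-1$ in which all atoms are~$0$, except that
  $p=1$ at the end of one of them. At the initial states, $\rho_n$ has
  the values $1$ and~$0$. In a formula of rank less than~$2^n$, every
  atom lies under fewer than $2^n-1$ diamonds, so the formula has the
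  same value at both initial states.
\end{proof}

\section{Continuous Connectives}\label{sec:approx}

Over larger bases, modal formulas need not be non-expansive, which is
the obstacle to \L{}ukasiewicz logic noted in~\cite{WildEA18}. They
are still bisimulation-invariant, and couplings turn this into a
quantitative estimate.

\begin{lem}\label{lem:modulus}
  Let $\phi(x)\in\FO(\Sigma)$ be bisimulation-invariant over~$\CK$,
  with $\qr(\phi)\le n$. Let $\ell=2^n-1$, $\Lambda=\Lambda_N$ and
  $0\le\epsilon<1$. If $a,b\in\CK_0$ and
  $|\psi(a)-\psi(b)|\le\epsilon$ for all $\psi\in P_\ell$, then
  $|\phi(a)-\phi(b)|\le\omega_\phi(\epsilon+\frac1N)$.
\end{lem}
\begin{proof}
  We have $a\preceq_\ell b$ for the thresholds $t=1$ and
  $s=1-\epsilon$. Let $(u,v)\in Q$, and let $c$ and $c'$ arise by
  rounding~$u$ down and up, respectively, to~$G_N$. Then
  $[u+1-c]=[1+c'-u]=1$, so $v+1-c\ge s$ and $1+c'-v\ge s$. That is,
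  $c-\epsilon\le v\le c'+\epsilon$. The two models provided by
  Lemma~\ref{lem:coupling} are therefore $(\epsilon+\frac1N)$-close.
  By Lemma~\ref{lem:local}, the values of~$\phi$ at~$w$ in these
  models are $\phi(a)$ and~$\phi(b)$.
\end{proof}

\noindent We use the lattice version of the Stone--Weierstra\ss{}
theorem~\cite[Lemma~A.7.2]{Ash72}: if a set of continuous real
functions on a compact Hausdorff space is closed under $\land$
and~$\lor$, then its uniform closure contains every continuous
function that it approximates at each pair of points.

\begin{thm}\label{thm:approx}
  Let $\Sigma\supseteq\Zad$ be a base, and let $\phi(x)\in\FO(\Sigma)$
  with $\qr(\phi)\le n$. Then $\phi$ is bisimulation-invariant
  over~$\CK$ if and only if for every $\eta>0$ there is
  $\psi\in\ML(\Sigma)$ of depth at most $2^n-1$ such that
  $|\phi(a)-\psi(a)|\le\eta$ for all $a\in\CK$.
\end{thm}
\begin{proof}
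  Limits of invariant formulas are invariant. Conversely, let $\phi$
  be invariant, and let $\CM$ be the set of formulas of $\ML(\Sigma)$
  of depth at most $\ell=2^n-1$. Map each $a\in\CK_0$ to its vector of
  truth values in the product space $[0,1]^{\CM\cup\{\phi\}}$, and let
  $X$ be the closure of the image. Then $X$ is compact Hausdorff. We
  view $\phi$ and the members of~$\CM$ as coordinate functions
  on~$X$. By continuity, connectives still act pointwise on~$X$. By
  the Stone--Weierstra\ss{} theorem and
  Lemma~\ref{lem:close}(\ref{it:dense}), it suffices to show, for all
  $\xi,\zeta\in X$, that $(\phi(\xi),\phi(\zeta))$ lies in the
  closure~$T$ of $\{(\psi(\xi),\psi(\zeta))\mid\psi\in\CM\}$.

  Put $\epsilon=\max\{|u-v|\mid(u,v)\in T\}$. We first show that
  $T=E_\epsilon$. The set~$T$ is closed under componentwise
  application of all connectives in~$\Sigma$. As it is topologically
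  closed and $\Sigma\supseteq\Zad$, it also contains the diagonal and
  is closed under all real shifts $u\mapsto[u+c]$. Negating if
  necessary, we find a pair $(v_0+\epsilon,v_0)\in T$. Given
  $u,v\in[0,1]$ with $0\le u-v\le\epsilon$, we shift this pair by
  $v-v_0$ and take the minimum with $(u,u)$, obtaining $(u,v)\in T$.
  Negation yields the other half of~$E_\epsilon$.

  In particular, $E_\epsilon$ is closed under~$\Sigma$, so
  $\omega_\phi(\epsilon)\le\epsilon$ by
  Lemma~\ref{lem:close}(\ref{it:pres}). It remains to show
  $|\phi(\xi)-\phi(\zeta)|\le\epsilon$, and we may assume
  $\epsilon<1$. Let $N$ be so large that $\epsilon+\frac2N<1$, and
  put $\Lambda=\Lambda_N$. By Lemma~\ref{lem:hedged}, we can regard
  $P_\ell$ as a finite subset of~$\CM$. Choose $a,b\in\CK_0$ that
  agree with $\xi,\zeta$, respectively, up to~$\frac1N$ on
  $P_\ell\cup\{\phi\}$. By Lemmas~\ref{lem:modulus}
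  and~\ref{lem:close}(\ref{it:cont}),
  \[
    |\phi(\xi)-\phi(\zeta)|
    \le\omega_\phi(\epsilon+\tfrac3N)+\tfrac2N
    \le\epsilon+\omega_\phi(\tfrac3N)+\tfrac2N,
  \]
  and the right-hand side tends to~$\epsilon$ as $N\to\infty$.
\end{proof}

\begin{rem}\label{rem:tnorm}
  \L{}ukasiewicz modal logic is often based on the modality
  $(\Diamond^\otimes\psi)(a)=\bigvee_{a'}R(a,a')\otimes\psi(a')$,
  where $u\otimes v=[u+v-1]$. For $\Sigma=\Luk$,
  Theorem~\ref{thm:approx} also holds with $\Diamond^\otimes$ in place
  of~$\Diamond$. Indeed, $\Diamond^\otimes$ preserves bisimulation
  invariance. The connective $h_i(u)=[Mu-i+1]$ in~$\Luk$ is~$0$ for
  $u\le\frac{i-1}M$ and~$1$ for $u\ge\frac iM$, so
  $\bigvee_{i=1}^M(\frac iM\land\Diamond^\otimes h_i(\psi))$ is within
  $\frac1M$ of $\Diamond\psi$. By uniform continuity of the
  connectives, replacing all diamonds in a formula in this way gives
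  uniform approximations of the same depth as $M\to\infty$.
\end{rem}

\section{Limits of Exact Expressibility}\label{sec:limits}

Our counterexamples use very simple models. For a finite set
$F\subseteq[0,1]^2$, the \emph{fan} on~$F$ has a root and, for each
$(r,u)\in F$, a leaf that is reached from the root with degree~$r$ and
has $p=u$. All other values are~$0$. The value of a modal formula at
the root is determined by those of its outermost diamond subformulas
$\Diamond\psi_1,\dots,\Diamond\psi_l$. These values are
\begin{equation}\label{eq:fan}
  \textstyle\bigvee_{(r,u)\in F}\bigl(r\land g_i(u)\bigr)
  \qquad(i=1,\dots,l),
\end{equation}
where $g_i$ is the function of~$p$ obtained from~$\psi_i$ by replacing
all diamond subformulas and all other atoms with~$0$.

By induction on terms, every $f\in\Luk$ is continuous and
\emph{piecewise linear}: its domain is a finite union of
full-dimensional convex polytopes, on each of which $f$ agrees with an
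affine \emph{piece} $q+\sum_jm_ju_j$, where $q\in\mathbb Q$ and
$m_j\in\mathbb Z$. We use the fact that a continuous piecewise linear
function on a cube is a finite maximum of finite minima of its
pieces~\cite{Ovchinnikov02}.

\begin{thm}\label{thm:dichotomy}
  Let $\Zad\subseteq\Sigma\subseteq\Luk$. The following are
  equivalent.
  \begin{enumerate}
  \item Every $\phi(x)\in\FO(\Sigma)$ that is bisimulation-invariant
    over~$\CK$ is equivalent over~$\CK$ to a formula of $\ML(\Sigma)$.
  \item Every connective in $\Sigma$ is definable by a term
    over~$\Zad$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Theorem~\ref{thm:main} gives (2)$\Rightarrow$(1). Conversely, let
  $f\in\Sigma$, of arity~$k$, not be definable over~$\Zad$. If a piece
  $h$ has $\sum_j|m_j|\le1$, then $[h]$ is definable over~$\Zad$.
  Since $f$ is a maximum of minima of its truncated pieces, some piece
  has $m=\sum_j|m_j|\ge2$. Choose a rational point $\bar c$ in the
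  interior of its polytope, and let $\sigma_j\in\{-1,0,1\}$ be the
  sign of~$m_j$. For sufficiently small rational $\delta>0$, the
  function
  \[
    g(v)=f\bigl(c_1+\sigma_1(v\land\delta),\dots,
                c_k+\sigma_k(v\land\delta)\bigr)\ominus f(\bar c)
        =m\cdot(v\land\delta)
  \]
  is definable over~$\Sigma$. It is non-decreasing and $g(0)=0$, so
  \[
    \phi(x)=\exists y.\,\bigl(g(R(x,y))\land p(y)\bigr)
  \]
  is bisimulation-invariant.

  Let $\psi\in\ML(\Luk)$, with $g_1,\dots,g_l\in\Luk$ as
  in~\eqref{eq:fan}. Choose an irrational $r\in(0,\delta)$ and put
  $u=mr$. Each $g_i(u)$ has the form $q+zmr$ with $q\in\mathbb Q$ and
  $z\in\mathbb Z$. Since $zm\ne1$, we have $g_i(u)\ne r$. By
  continuity, there is $0<\eta<r$ such that for every~$i$,
  \[
    g_i(u)\land g_i(u-\eta)>r\qquad\text{or}\qquad g_i(u)<r-\eta.
  \]
  Put $F=\{(r,u-\eta),(r-\eta,u)\}$ and $F'=F\cup\{(r,u)\}$. The
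  contribution of $(r,u)$ to~\eqref{eq:fan} equals that of
  $(r,u-\eta)$ in the first case, and that of $(r-\eta,u)$ in the
  second. So $\psi$ has the same value at the roots of both fans. The
  values of~$\phi$, however, are $u-\eta$ and~$u$.
\end{proof}

\noindent For the full base $\Luk$, the failure does not depend on
fuzzy transitions or on the choice of modality.

\begin{expl}\label{ex:crisp}
  With the \L{}ukasiewicz equivalence $e(u,v)=1-|u-v|$, the formula
  \[
    \phi(x)=\exists y.\,\exists z.\,
    \bigl(R(x,y)\land R(x,z)\land e(p(y),\neg p(z))\bigr)
  \]
  is bisimulation-invariant. Consider fans on sets $\{1\}\times U$; on
  these, $\Diamond$ and $\Diamond^\otimes$ coincide. Let $\psi$ be a
  modal formula with any connectives at all, and let $g_1,\dots,g_l$
  be as in~\eqref{eq:fan}. Choose $W\subseteq(\frac13,\frac12)$ of
  size~$M$, where $2^M>(M+1)^l$. For $Y\subseteq W$, the vector
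  $(\bigvee_{u\in Y}g_i(u))_{i\le l}$ has at most $(M+1)^l$ possible
  values. So there are $Y,Y'\subseteq W$ with the same vector and some
  $w\in Y\setminus Y'$. Then $\psi$ does not distinguish
  $U=Y\cup\{1-w\}$ from $U'=Y'\cup\{1-w\}$. But $\phi=1$ for~$U$,
  while $\phi<1$ for~$U'$, in which no two values sum to~$1$.
\end{expl}

\begin{rem}
  Neither hypothesis on the connectives in Theorem~\ref{thm:approx}
  can simply be omitted. For continuity, replace~$e$ in
  Example~\ref{ex:crisp} with G\"odel equivalence, which is~$1$ if
  $u=v$ and $u\land v$ otherwise. The two values of~$\phi$ are then
  $1$ and at most~$\frac23$, so even approximation fails. For
  $\Sigma\supseteq\Zad$, take the base $\{0,\neg,\land,\oplus\}$ and
  the fan on $\{(\frac13,\frac12)\}$. All modal formulas have values
  in~$G_2$ at the leaf, and hence in~$G_3$ at the root. The invariant
  formula $\exists y.\,((R(x,y)\oplus R(x,y)\oplus R(x,y))\land p(y))$
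  has value~$\frac12$ there.
\end{rem}

\begin{rem}\label{rem:prob}
  Exactness also fails for the probabilistic logic of~\cite{WildEA19},
  where the question is left open. That logic has the
  connectives~$\Zad$, and its modality takes expected values. Its
  first-order language has formulas $x\mathsf P\lceil y:\phi\rceil$,
  denoting the expected value of~$\phi$ at a random successor~$y$
  of~$x$. The formula
  $x\mathsf P\lceil y:x\mathsf P\lceil z:p(y)\land\neg p(z)\rceil\rceil$
  is non-expansive but not equivalent to a modal formula; see the
  appendix. Theorem~\ref{thm:main} therefore does not extend to
  quantitative coalgebraic logics in general.
\end{rem}

\section{Conclusions}

Zadeh fuzzy modal logic, with or without constant shifts, is exactly
the bisimulation-invariant fragment of its first-order correspondence
language. This holds over all models and over finite models, with the
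same optimal depth $2^n-1$ as in the two-valued case. With further
continuous connectives the characterization persists up to uniform
approximation, and within \L{}ukasiewicz logic with rational constants
every proper extension makes approximation necessary.

We have not classified the bases outside~$\Luk$ for which the exact
theorem holds; Corollary~\ref{cor:normal} gives a positive answer for
unary hedges once hedged modalities and real constants are available.
It would also be interesting to know whether couplings yield a
characterization of the fuzzy $\mu$-calculus within fuzzy monadic
second-order logic.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:close}}

(1) If two models are $(\epsilon+\delta)$-close, then a suitable
pointwise convex combination of them is $\epsilon$-close to the first
and $\delta$-close to the second. This gives subadditivity. The limit
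follows by induction on~$\phi$: connectives are uniformly continuous,
and $\omega_{\exists x.\phi}\le\omega_\phi$.

(2) The same induction applies, using the hypothesis for the
connectives. The connectives in $\Zad$ are non-expansive for the
maximum metric, so they preserve every~$E_\epsilon$.

(3) Rounding down to~$G_N$ turns a model in~$\CK$ into a
$\frac1N$-close model in~$\CK_0$. Let $N\to\infty$ and use~(1). \qed

\subsection*{Proof of Lemma~\ref{lem:grid}}

For $0\le\delta<\frac1{2N}$, define
$h_\delta\colon\mathbb R\to\frac1{2N}\mathbb Z$ as follows. If $u$ is
at distance at most~$\delta$ from a point of $\frac1N\mathbb Z$, then
$h_\delta(u)$ is that point. Otherwise $h_\delta(u)$ is the midpoint
of the interval $(\frac iN,\frac{i+1}N)$ containing~$u$. This map is
non-decreasing, fixes $\frac1N\mathbb Z$, and commutes with
$u\mapsto c\pm u$ for $c\in\frac1N\mathbb Z$. It therefore commutes
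with the connectives in~$\Zad_N$ and with attained suprema. So for
$\CA\in\CK_0$ and $\phi\in\FO(\Zad_N)$, we have
\[
  h_\delta(\phi_\CA(\bar a))=\phi_{h_\delta\CA}(\bar a),
\]
where $h_\delta\CA$ is the $G_{2N}$-valued model obtained by applying
$h_\delta$ to all values in~$\CA$.

The maps $h_\delta$ separate points. Indeed, if $u\ne v$ and
$h_0(u)=h_0(v)$, then $u$ and~$v$ lie in the same open interval
$(\frac iN,\frac{i+1}N)$. Let $\delta<\frac1{2N}$ be the smaller of
their distances from $\frac1N\mathbb Z$. Then $h_\delta$ sends one of
them to an endpoint, and the other to the midpoint or the opposite
endpoint. Hence formulas that agree on the $G_{2N}$-valued models
in~$\CK$ agree on~$\CK_0$, and by
Lemma~\ref{lem:close}(\ref{it:dense}) on~$\CK$. \qed

\subsection*{Proof of Lemma~\ref{lem:nnf}}

The identity, negation and the maps $(-)\ominus c$ for $c\in G_N$
belong to~$\Lambda_N$. So it suffices to show that applying
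$\lambda\in\Lambda_N$ to a $\Lambda_N$-formula gives, up to
equivalence, a $\Lambda_N$-formula of the same quantifier rank. A
continuous non-decreasing map commutes with
$\land,\lor,\exists,\forall$, and a continuous non-increasing map
turns each of them into its dual. We can thus push $\lambda$ down to
constants and literals. Let $\lambda(u)=[\sigma u+c]$ and
$\lambda'(u)=[\sigma'u+c']$, where $\sigma,\sigma'\in\{1,-1\}$, and
put $\lambda''(u)=[\sigma\sigma'u+\sigma c'+c]$. Then
$\lambda''\in\Lambda_N$, and
\[
  \lambda(\lambda'(u))=d_0\lor(d_1\land\lambda''(u)),
\]
where $d_0=\lambda(0)\land\lambda(1)$ and
$d_1=\lambda(0)\lor\lambda(1)$. \qed

\subsection*{Proof of Lemma~\ref{lem:local}}

We follow~\cite{Otto04}. Let $\dist$ be the distance in the undirected
graph that joins $a$ and~$a'$ if $R(a,a')>0$ or $R(a',a)>0$.

\medskip\noindent\emph{Step 1: restriction to a neighbourhood.} Let
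$\CA\in\CK$ and $a\in A$, and let $\CU$ be the restriction of~$\CA$ to
the states at distance at most~$\ell$ from~$a$. We show that
$\phi_\CA(a)=\phi_\CU(a)$. Form the disjoint unions
\[
  \CB=\CA+n\cdot\CA+n\cdot\CU,\qquad\CC=\CU+n\cdot\CA+n\cdot\CU,
\]
and let $b_0,c_0$ be the copies of~$a$ in the first summands. Both
models are in~$\CK$. By invariance, it suffices to prove
$\phi_\CB(b_0)=\phi_\CC(c_0)$.

We play the $n$-round Ehrenfeucht--Fra\"iss\'e game. In round~$i$, the
spoiler picks a state in one model and the duplicator picks one in the
other, giving $b_i\in B$ and $c_i\in C$. The duplicator wins if every
atomic formula has the same value at $(b_0,\dots,b_n)$ as at
$(c_0,\dots,c_n)$. If she has a winning strategy, then formulas of
quantifier rank at most~$n$ agree at $b_0$ and~$c_0$. This follows by
the usual induction on formulas: connectives receive equal arguments,
and quantifiers range over equal sets of values.

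After round~$i$, the duplicator maintains a partition of
$\{0,\dots,i\}$ into \emph{clusters} with the following properties.
\begin{enumerate}
\item[(a)] For each $j$, the states $b_j$ and $c_j$ are copies of the
  same state $a_j\in A$. Within a cluster, all $b_j$ lie in one
  summand of~$\CB$, and all $c_j$ lie in one summand of~$\CC$.
\item[(b)] For the cluster of~$0$, these are the first summands, and
  its indices~$j$ satisfy $\dist(a,a_j)\le2^n-2^{n-i}$ in~$\CA$. For
  every other cluster, the two summands are copies of the same model.
\item[(c)] If $j,j'$ lie in different clusters, then
  $\dist(b_j,b_{j'})>2^{n-i}$ and $\dist(c_j,c_{j'})>2^{n-i}$.
\end{enumerate}
This holds for $i=0$. Let $i<n$, and put $r=2^{n-i-1}$.

Suppose that the spoiler picks a state at distance at most~$r$ from an
earlier state, with index~$j$. Then $i+1$ joins the cluster of~$j$,
and the duplicator picks the copy of the new state in the other
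summand of that cluster. This copy exists, and so does a copy of the
connecting path of length at most~$r$. For the cluster of~$0$, the
reason is that the path stays within distance $2^n-2r+r\le\ell$
from~$a$. So (a) and~(b) are preserved. The new states are within
distance~$r$ of $b_j$ and~$c_j$, respectively, so (c) follows by the
triangle inequality.

Otherwise, $i+1$ forms a new cluster. The duplicator picks the copy of
the new state in an unused summand of the same kind. There is one, as
at most $i<n$ of the additional summands on that side have been used.
Again (a)--(c) hold.

After $n$ rounds, states from different clusters are distinct and
non-adjacent by~(c), and atomic formulas agree within each cluster
by~(a). So the duplicator wins.

\medskip\noindent\emph{Step 2: partial unravelling.} Let $\CT_a$ be
the model whose states are the sequences $a_0\dots a_j$ with $a_0=a$,
$j\le\ell$ and $R(a_i,a_{i+1})>0$ for all $i<j$. A sequence carries
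the atom values of its last entry. The transition from $a_0\dots a_j$
to $a_0\dots a_{j+1}$ has degree $R(a_j,a_{j+1})$, and all other
transitions have degree~$0$. Extend $\CT_a$ by a disjoint copy
of~$\CA$, with a transition of degree $R(a_\ell,a')$ from each
sequence $a_0\dots a_\ell$ to each state~$a'$ of the copy. The
extended model is in~$\CK$. Relating sequences to their last entries,
and states of the copy to their originals, gives a bisimulation
with~$\CA$. The neighbourhood of radius~$\ell$ of the root is~$\CT_a$.
By invariance and Step~1, $\phi_\CA(a)=\phi_{\CT_a}(a)$.

Finally, let $a\sim_\ell b$. Relate $a_0\dots a_j$ to $b_0\dots b_j$
whenever $a_j\sim_{\ell-j}b_j$. This is a bisimulation between the
models $\CT_a,\CT_b\in\CK$ that relates the roots. Hence
$\phi(a)=\phi_{\CT_a}(a)=\phi_{\CT_b}(b)=\phi(b)$. \qed

\subsection*{Proof of Lemma~\ref{lem:hedged}}

Write $\lambda\in\Lambda_N^+$ as $\lambda(u)=[u+c]$ with
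$-1\le c\le1$, and put $\kappa(u)=[u-c]$. Then $\lambda(\kappa(u))$
equals $u\lor c$ if $c\ge0$, and $u\land(1+c)$ if $c\le0$. In both
cases, $\lambda(\kappa(u))=\lambda(0)\lor(u\land\lambda(1))$. Since
$\lambda(0)\le\lambda(r)\le\lambda(1)$, it follows that
\[
  \lambda(r\land\kappa(u))=\lambda(r)\land\lambda(\kappa(u))
  =\lambda(0)\lor(\lambda(r)\land u).
\]
As $\lambda$ preserves non-empty suprema, $\Diamond_\lambda\psi$ is
equivalent to $\lambda(\Diamond\kappa(\psi))$. For
$\mu\in\Lambda_N^-$, we have $1-\mu\in\Lambda_N^+$, and $\Box_\mu\psi$
is equivalent to $\neg\Diamond_{1-\mu}\neg\psi$. The claim follows by
induction on~$k$. \qed

\subsection*{Details for Remark~\ref{rem:prob}}

In~\cite{WildEA19}, a state either has a discrete probability
distribution of successors or is \emph{blocking}, in which case
expected values are~$0$. We use two facts about the behavioural
distance defined there, both given by its Wasserstein description at
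finite depth. Blocking and non-blocking states have distance~$1$. The
distance of non-blocking states $a,b$ is at least the infimum of
$\mathrm E\,|p(a')-p(b')|$ over all joint distributions of $(a',b')$
whose marginals are the successor distributions of $a$ and~$b$.

Let $\phi$ be the formula in the remark. It is~$0$ at blocking states.
At a non-blocking state, it is the expected value of
$p(y)\land\neg p(z)$ for independent successors $y,z$. By symmetry,
this is the expected value of $h(p(y),p(z))$, where
\[
  h(u,v)=\tfrac12\bigl((u\land\neg v)+(v\land\neg u)\bigr)
        =\tfrac12\min(u+v,\,2-u-v).
\]
We have $|h(u,v)-h(u',v')|\le\frac12(|u-u'|+|v-v'|)$. Taking two
independent samples from any joint distribution as above, we obtain
$|\phi(a)-\phi(b)|\le\mathrm E\,|p(a')-p(b')|$. So $\phi$ is
non-expansive.

Now take a root with two blocking successors, where $p=1$ and $p=0$,
reached with probabilities $\pi$ and $1-\pi$. The value of~$\phi$ at
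the root is $\pi(1-\pi)$. A modal formula has values independent
of~$\pi$ at the successors, so by induction its value at the root is a
piecewise linear function of~$\pi$ with finitely many pieces. It is
therefore not equivalent to~$\phi$. \qed

\end{document}
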